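\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MS}{\mathbb{A}}
\newcommand{\App}{\mathcal{A}}
\newcommand{\RS}{\mathrm{R}}
\newcommand{\sW}{\overline{W}}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Finite covers and monotone metrics]{Finite covers, monotone metrics and the axioms of non-discrete affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the theorem of Bennett and Schwer on equivalent axioms for affine $\Lambda$-buildings. Axioms (A1)--(A4) and their weakest finite cover condition already define a building. One half of their hypothesis on the metric is replaced by a monotonicity condition which is necessary and sufficient. In simply laced types the other half is removed for all metrics quasi-isometric to the standard one. In an appendix we show that (A6) follows from (A1)--(A5) if and only if $\Lambda\cong\R$, and that the same holds for Parreau's characterization of buildings by (A4) and a large atlas.
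\end{abstract}

\maketitle

\section{Introduction}

To recognize an affine $\Lambda$-building one wants a system of axioms that asks for as little as possible. Parreau \cite{Par} found several systems for $\Lambda=\R$, and Bennett and Schwer \cite{BSS} proved the equivalence of eleven systems for general $\Lambda$. They were unable to use their weak finite cover condition (FC), and they asked whether Parreau's large atlas condition suffices, together with (A1)--(A4), when $\Lambda\neq\R$. We prove that (FC) suffices without any exchange or metric condition, and that a large atlas suffices for no $\Lambda$ other than $\R$.

The other issue is the metric on the model space. In \cite{BSS} it has to be \emph{Weyl compatible}: it must tell non-parallel faces apart, and its segments must meet the walls that they cross. Bennett and Schwer ask whether the second requirement can be avoided, or replaced by being geodesic. Neither is possible. We determine the exact condition that should take its place: folding along a wall must not increase distances. For simply laced root systems we also dispose of the first requirement, provided the metric is quasi-isometric to the standard one.

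Affine $\Lambda$-buildings were introduced by Bennett \cite{Ben94}, who added an axiom (A6) to those of Tits \cite{Tits86}. Recent constructions from algebraic groups can be found in \cite{HIL, App26}. Appenzeller \cite{App21} noticed that Bennett's example for the independence of (A6) is flawed. He gave examples for groups with $\Lambda\neq2\Lambda$, which lie outside the setting of \cite{BSS}, and asked for which $\Lambda$ the axiom is independent \cite[Question~3.8]{App24}. We answer this for all $\Lambda$ and all root systems allowed in \cite{BSS}.

\subsection*{Plan of the paper}
Section~\ref{sec:def} collects the axioms. In Section~\ref{sec:main} we state the results and reduce them to the propositions of Sections~\ref{sec:fc} to~\ref{sec:ade}. Section~\ref{sec:weyl} compares our conditions with Weyl compatibility. The appendix, Section~\ref{sec:app}, explains the special role of $\R$.

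\section{Definitions and axioms}\label{sec:def}

Let $\RS$ be a finite reduced root system of rank $n\ge1$, not necessarily crystallographic, with basis $\Pi$ and Weyl group $\sW$. Let $F\subseteq\R$ be a field containing all $\alpha^\vee(\beta)$, and let $\Lambda\ne0$ be a totally ordered $F$-vector space. Put $V=\operatorname{span}_F\RS$. The \emph{model space} is $\MS=V\otimes_F\Lambda$, and $W=\sW\ltimes\MS$ acts on it. (An atlas for a smaller affine Weyl group can be saturated under $W$ without changing its apartments.)

\emph{Walls} and \emph{half-apartments} are the sets $\{\alpha^\vee=k\}$ and $\{\alpha^\vee\ge k\}$ with $k\in\Lambda$. Finite intersections of half-apartments are called \emph{closed convex}. The \emph{Weyl chambers} are the $W$-images of $C=\{x:\alpha^\vee(x)\ge0\text{ for }\alpha\in\Pi\}$. For a simple reflection $s$ we write $\alpha_s$ for its simple root and $C_s$ for the panel of $C$ that it fixes.

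By a \emph{metric} on $\MS$ we mean a $W$-invariant $\Lambda$-valued metric $d(x,y)=N(y-x)$. The \emph{standard metric} $d_0$ is given by $N_0(x)=\sum_{\alpha>0}|\alpha^\vee(x)|$. Germs and segments are always taken with respect to $d_0$. So the \emph{segment} $[x,y]$ is the set of all $q$ such that $\alpha^\vee(q)$ lies between $\alpha^\vee(x)$ and $\alpha^\vee(y)$ for every root $\alpha$.

\begin{definition}
Let $X$ be a set and $\App$ a family of injections $\MS\to X$, called \emph{charts}, whose images are the \emph{apartments}. Consider the following conditions.
\begin{itemize}
\item[(A1)] $\App\circ W=\App$.
\item[(A2)] For $f,g\in\App$ the set $f^{-1}(g(\MS))$ is closed convex, and $g^{-1}f$ agrees on it with an element of $W$.
\item[(A3)] Any two points lie in an apartment.
\item[(A4)] Any two Weyl chambers have sub-Weyl chambers in a common apartment.
\item[(A5)] If $x$ is a point of an apartment $A$, there is a $1$-Lipschitz retraction $r:X\to A$ with $r^{-1}(x)=\{x\}$.
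\item[(A6)] Three apartments that meet pairwise in half-apartments have a common point.
\end{itemize}
Here (A5) refers to the distance function that a metric on $\MS$ induces on $X$ by (A1)--(A3). We call $(X,\App)$ a \emph{building} if it satisfies (A1)--(A6) for $d_0$.
\end{definition}

From now on a \emph{space} is a pair satisfying (A1)--(A3). In a space the segment $[x,y]$ is well defined and lies in every apartment containing $x$ and $y$. In particular, let $S$ be a Weyl chamber based at $p$ and let $A$ be an apartment containing $p$. If $A$ contains an interior point of $S$, it contains the germ of $S$. If it contains a sub-Weyl chamber of $S$, it contains $S$.

The remaining conditions come from \cite{Par,BSS}. The first two are the metric conditions. Note that (A5) implies (TI).
\begin{itemize}
\item[(TI)] The distance function on $X$ satisfies the triangle inequality.
\item[(BI)] The parallel classes of faces of Weyl chambers form a spherical building whose apartments are the boundaries of those of $X$.
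\end{itemize}
Next come the exchange conditions.
\begin{itemize}
\item[(EC)] If two apartments meet in a half-apartment, then its wall and their symmetric difference together form an apartment.
\item[(SC)] If a Weyl chamber $S$ meets an apartment $A$ exactly in a panel of $S$, then each of the two halves of $A$ bounded by the wall of this panel lies in an apartment with $S$.
\end{itemize}
Finally there are the atlas conditions. A \emph{germ} is the germ of a Weyl chamber at its base point.
\begin{itemize}
\item[(LA)] Any two germs lie in an apartment.
\item[(aLA)] Any germ and any point lie in an apartment.
\item[(GG)] Any two germs with the same base point lie in an apartment.
\item[(CO)] Two Weyl chambers with the same base point, whose germs are opposite in some apartment, lie in a unique apartment.
\item[(sFC)] For every germ $\mu$, each segment is covered by finitely many apartments containing $\mu$.
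\item[(FC)] For every point $z$, each segment is covered by finitely many apartments containing $z$.
\end{itemize}
In \cite{BSS} the last two are phrased with Weyl chambers. This is equivalent, as an apartment is the union of its finitely many Weyl chambers at any of its points.

The theorem to be improved reads as follows. Weyl compatibility is recalled in Section~\ref{sec:weyl}. We use the theorem only for $d_0$, which is Weyl compatible by \cite[Lemma~10.1]{BSS}.

\begin{thm}[{\cite[Theorem~3.3]{BSS}}]\label{thm:BS}
For a Weyl compatible metric, the following eleven systems of conditions on a space are equivalent:
\begin{enumerate}
\item[(1)--(6)] (A4), one of (A5), (TI), and one of (A6), (EC), (SC);
\item[(7), (8)] (GG) and (CO), with or without (TI);
\item[(9)] (LA) and (CO);
\item[(10)] (A4), (sFC) and (EC);
\item[(11)] (A4), (BI) and (A6).
\end{enumerate}
\end{thm}

\section{Main results}\label{sec:main}

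\begin{definition}
A metric $d(x,y)=N(y-x)$ on $\MS$ is
\begin{enumerate}
\item \emph{monotone} if $N(x)\le N(x+t\alpha)$ whenever $\alpha\in\RS$, $\alpha^\vee(x)\ge0$ and $t\ge0$;
\item \emph{panel separating} if $N(u-wv)-N(u-w'v)$ is unbounded on $C\times C_s$ for every simple reflection $s$ and all $w,w'\in\sW$ with $w'\notin w\langle s\rangle$;
\item \emph{coarsely standard} if $N\le mN_0+k$ and $N_0\le mN+k$ for some positive integer $m$ and some $k\in\Lambda$.
\end{enumerate}
\end{definition}

Weyl compatible metrics are monotone and panel separating (Lemma~\ref{lem:weyl}). In rank one every metric is panel separating.

\begin{thm}\label{thm:main}
Let $d$ be any metric on $\MS$.
\begin{enumerate}
\item[(a)] A space satisfying (A4) is a building if and only if it satisfies (FC), and if and only if it satisfies (SC).
\item[(b)] All buildings modeled on $\MS$ satisfy (A5) for $d$ if and only if $d$ is monotone.
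\item[(c)] Suppose that $d$ is panel separating, or that $\RS$ is simply laced and $d$ is coarsely standard. Then a space satisfying (A4), (TI) for $d$, and one of (A6), (EC) is a building.
\end{enumerate}
Consequently, for $d$ as in (c), the eleven systems of Theorem~\ref{thm:BS} are equivalent for all spaces if and only if $d$ is monotone.
\end{thm}

Part (a) deletes (EC) from system (10) and weakens (sFC) to (FC). The next theorem shows that (FC) can be replaced by a local condition only over the reals.

\begin{thm}\label{thm:real}
For every $\RS$ and $\Lambda$ the following are equivalent.
\begin{enumerate}
\item $\Lambda\cong\R$ as an ordered group.
\item Every space satisfying (A4) and (aLA) is a building.
\item Every space satisfying (A4) and (LA) is a building.
\item Every space satisfying (A4), and (A5) for $d_0$, satisfies (A6).
\end{enumerate}
\end{thm}

The proofs pass through two auxiliary conditions (BC) and (wFC), defined in Section~\ref{sec:fc}. In the presence of (A4), and for $d$ as in (c), the implications are
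\[
\begin{array}{ccccccc}
&&\text{(SC)}&&\text{(FC)}&&\\
&&\Downarrow&&\Downarrow&&\\
\text{(TI), and (A6) or (EC)}&\Rightarrow&\text{(BC)}&\Rightarrow&\text{(wFC)}&\Rightarrow&\text{(GG), (CO)}.
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:BS} a building satisfies (FC) and (SC), and a space with (GG) and (CO) is a building. So (a) follows from Proposition~\ref{prop:wfc} and Lemma~\ref{lem:bc}. Part (b) consists of Propositions~\ref{prop:suff} and~\ref{prop:nec}. In (c), Lemma~\ref{lem:coarse} or Proposition~\ref{prop:ade} provides the hypothesis of Proposition~\ref{prop:bc}. This gives (BC), and we conclude as in (a).

Let $d$ be as in (c). By (a), (c) and Theorem~\ref{thm:BS}, each of the eleven systems implies that the space is a building. If $d$ is monotone, every building satisfies all of them by (b). If it is not, some building satisfies (8) but not (A5).
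\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Proposition~\ref{prop:R} shows that (1) implies (2) and (4), and clearly (2) implies (3). If $\Lambda\not\cong\R$, Propositions~\ref{prop:LA} and~\ref{prop:A5} refute (3) and (4) in rank one. Lemma~\ref{lem:prod} carries these examples over to every $\RS$.
\end{proof}

\begin{remark}
The assertion about (SC) in (a) is not new. It is the main statement of Bennett's preprint \cite{Ben09}, although \cite{BSS} retains it only under the additional assumption (TI). We include it because it follows quickly from the argument for (FC). For the Euclidean metric, (3) and (4) over $\R$ are in \cite{Par}. Statement (2) over $\R$ and statement (3) for general $\Lambda$ are the questions of \cite[Remark~3.4]{BSS}.

Part (c) needs some hypothesis on $d$, as we show in Section~\ref{sec:weyl}, but we have not found the weakest one. For instance, we do not decide (c) for the maximum norm in type $B_2$.
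\end{remark}

\subsection{An application}
A $\Lambda$-tree is a geodesic $\Lambda$-metric space with two further properties. Two segments with a common endpoint intersect in a segment, and if this is a single point then their union is a segment. The next result answers Questions~1 and~2 of \cite{App21}, where ordered fields and groups with $\Lambda\ne2\Lambda$ are treated.

\begin{corollary}
Over every non-zero ordered abelian group there is a uniquely geodesic space with the first of these properties but not the second.
\end{corollary}
\begin{proof}
Take the space of Lemma~\ref{lem:graph}. Two sides of its initial triangle meet only in a vertex. Their union contains three equidistant points, so it is not a segment.
\end{proof}

\section{Finite covers}\label{sec:fc}

In this section $(X,\App)$ is a space satisfying (A4). A \emph{chamber at infinity} is a class $\partial S$ of Weyl chambers under the relation of sharing a sub-Weyl chamber, and $\partial A$ is the set of those represented in the apartment $A$. Two of them are \emph{adjacent} if they have representatives sharing a panel in some apartment. We use the following conditions, of which the first is implied by (FC).
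\begin{itemize}
\item[(wFC)] For every segment and every Weyl chamber $S$ there is $z\in S$ such that the segment is covered by finitely many apartments containing $z$.
\item[(BC)] If $e$ is adjacent to a chamber of $\partial A$, then $A$ is covered by finitely many apartments whose boundaries contain $e$.
\end{itemize}

\begin{lemma}\label{lem:chain}
Let $y-x\in C$ and let $[x,y]\subseteq\MS$ be covered by finitely many closed convex sets.
\begin{enumerate}
\item There are points $x=x_0,\dots,x_m=y$ with $x_i-x_{i-1}\in C$ such that each pair $x_{i-1},x_i$ lies in one of the sets.
\item If $y-x$ is interior to $C$, one of the sets contains the germ of $x+C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a path $p+t\omega$, $0\le t\le t_0$, with $\omega\in V$. It meets a closed convex set in a closed interval of parameters, with endpoints in $\Lambda$, or not at all. If finitely many such intervals cover $[0,t_0]$, then any two consecutive endpoints lie in one of them, namely in one containing their midpoint.

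Write $y-x=\sum t_j\omega_j$ with the fundamental weights $\omega_j$. For (1), apply this observation to the broken line with edges $t_1\omega_1,\dots,t_n\omega_n$. For (2), apply it to $p=x$, $\omega=\sum\omega_j$ and $t_0=\min t_j$. One of the sets contains $x$ and $x+t\omega$ for some $t>0$, and hence the germ.
\end{proof}

\begin{prop}\label{prop:wfc}
(wFC) implies (GG) and (CO).
\end{prop}
\begin{proof}
Let $S$ and $T$ be based at $p$. By (A4) some apartment $B$ contains sub-Weyl chambers $S'$ and $T'$, which we may take in the interiors of $S$ and $T$. Fix $y\in T'$. Then choose $z\in S'$ such that $[p,y]$ is covered by finitely many apartments containing $z$. By Lemma~\ref{lem:chain}(2) one of them contains the germ of $T$. It contains $p$ and $z$, hence also the germ of $S$. This proves (GG).

Now let the two germs be opposite. We claim:
\begin{equation}\label{eq:between}
\text{if $q\in T$ and some apartment $A$ contains $z,p,q$, then $p\in[z,q]$.}
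\end{equation}
In a chart of $A$ with $p=0$ and $q=\sum t_j\omega_j\in C$, put $q'=\sum\min(t_j,\varepsilon)\omega_j\in[p,q]$. Define $z'\in[p,z]$ in the same way. For small $\varepsilon>0$ both points lie in an apartment in which the germs are opposite, so $p\in[z',q']$. In $A$ every coroot has the same sign at $q$ as at $q'$, and the same sign at $z$ as at $z'$. Hence $p\in[z,q]$.

Let $p=x_0,\dots,x_m=y$ be the points of $T$ given by Lemma~\ref{lem:chain}(1). Trivially $p\in[z,x_0]$. If $p\in[z,x_{i-1}]$, then an apartment containing $z,x_{i-1},x_i$ contains $p$, and $p\in[z,x_i]$ by \eqref{eq:between}. By induction $p\in[z,y]\subseteq B$, so $B$ contains $S$ and $T$. It is the only such apartment by (A2), since no half-apartment contains two opposite Weyl chambers.
\end{proof}

\begin{lemma}\label{lem:bc}
(SC) implies (BC), and (BC) implies (wFC).
\end{lemma}
\begin{proof}
Assume (SC) and let $e$ be adjacent to $c\in\partial A$. Choose an apartment $B$ and a chart of it in which $c=\partial C$ and $e=\partial(sC)$. Since $A\cap B$ contains a translate of $C$, it is defined by inequalities $\alpha^\vee\ge k_\alpha$, where $\alpha$ runs through a set $\RS'$ of positive roots. Choose $x\in B$ with $\alpha_s^\vee(x)=k_{\alpha_s}$ (or $0$ if $\alpha_s\notin\RS'$) and with all other simple coroots large at $x$. The positive coroots other than $\alpha_s^\vee$ are non-negative on $sC$, so $S=x+sC$ satisfies all inequalities with $\alpha\ne\alpha_s$. Thus either $S\subseteq A$ or $S\cap A$ is a panel of $S$. In the second case (SC) covers $A$ by two apartments containing $S$.

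Assume (BC), and let $A$ be an apartment and $S$ a Weyl chamber. By (A4) a finite sequence of adjacent chambers leads from $\partial A$ to $\partial S$. Repeated use of (BC) covers $A$ by finitely many apartments, each containing a sub-Weyl chamber of $S$. These sub-Weyl chambers have a common point $z$.
\end{proof}

\section{Retractions and monotone metrics}\label{sec:mono}

Write $u\preceq v$ if $v-u$ is a non-negative $\Lambda$-combination of simple roots. Recall that $wv\preceq v$ for $v\in C$ and $w\in\sW$. The same holds for each parabolic subgroup $\sW_J$, $J\subseteq\Pi$, and its own fundamental chamber. Over $\R$ the following lemma goes back to Eaton and Perlman \cite{EP}. For the use of this order in buildings compare \cite{Hit,Cor}.

\begin{lemma}\label{lem:dom}
If $d$ is monotone, $u,v\in C$ and $u\preceq v$, then $N(u)\le N(v)$.
\end{lemma}
\begin{proof}
Write $v-u=\sum_{\beta\in J}c_\beta\beta$ with $J\subseteq\Pi$ and all $c_\beta>0$. We use induction on $|J|$ and may fix $\alpha\in J$. The conditions $w(u+t\alpha)\preceq v$ for $w\in\sW_J$ amount to finitely many linear inequalities in $t$, one for each $w$ and each $\beta\in J$. They hold for $t=0$ and fail for $t>c_\alpha$. Let $t\ge0$ be the largest solution. Then for some $w$ the coefficient of some $\beta\in J$ in $v-w(u+t\alpha)$ vanishes.

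Let $u'$ be the element of $\sW_J(u+t\alpha)$ on which the coroots of $J$ are non-negative. Then $w(u+t\alpha)\preceq u'\preceq v$, so $v-u'$ is supported on $J\setminus\{\beta\}$. Moreover $u'\in C$, since $\gamma^\vee(u')\ge\gamma^\vee(v)\ge0$ for $\gamma\in\Pi\setminus J$. Therefore $N(u)\le N(u+t\alpha)=N(u')\le N(v)$.
\end{proof}

\begin{prop}\label{prop:suff}
If $d$ is monotone, every building satisfies (A5) for $d$.
\end{prop}
\begin{proof}
Let $\mu$ be a germ in $A$ based at $x$. By (LA) and (A2) there is the usual retraction $r:X\to A$ centered at $\mu$. On each apartment containing $\mu$ it is the isomorphism onto $A$ fixing $\mu$. In particular $r^{-1}(x)=\{x\}$.

Given $y,z\in X$, choose a chart in which $v=z-y\in C$. By (sFC) and Lemma~\ref{lem:chain}(1) there are $v_i\in C$ and $w_i\in\sW$ with $v=\sum v_i$ and $r(z)-r(y)=\sum w_iv_i$. Choose $w\in\sW$ with $u=\sum ww_iv_i\in C$. Then $u\preceq v$, so $d(r(y),r(z))=N(u)\le N(v)=d(y,z)$.
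\end{proof}

For the converse, and for the appendix, we need a way to raise the rank. Fix a root $\alpha$, so that $\MS=\Lambda\alpha\oplus H$ with $H=\ker\alpha^\vee$. Write $N(t,h)=N(t\alpha+h)$. Symmetry and invariance of $d$ give $N(\pm t,\pm h)=N(t,h)$ for all choices of signs. Monotonicity means that, for every $\alpha$ and $h$, the function $N(t,h)$ is non-decreasing in $t\ge0$.

\begin{lemma}\label{lem:prod}
Let $Y$ be a rank one space, modeled on $\Lambda$, that satisfies (A4). Then $X=Y\times H$, with the charts $(f\times\mathrm{id})\circ w$, is a space modeled on $\MS$ that satisfies (A4). It satisfies (A6) if and only if $Y$ does. It inherits (LA) from $Y$, and also (A5) for the standard metrics.
\end{lemma}
\begin{proof}
Two apartments meet in a set $I\times H$ with $I$ closed convex in $\Lambda$, and $(t,h)\mapsto(\pm t+k,h)$ belongs to $W$. This gives (A2) and the claim on (A6), while (A1) and (A3) are clear. Weyl chambers project onto rays and germs into germs, which gives (A4) and (LA). The distance from $(y,h)$ to $(y',h')$ is $N_0(d_Y(y,y'),h-h')$, where $d_Y$ is induced by the absolute value. As $d_0$ is monotone, a retraction $r$ as in (A5) for $Y$ yields the retraction $r\times\mathrm{id}$ for $X$.
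\end{proof}

\begin{prop}\label{prop:nec}
If all buildings modeled on $\MS$ satisfy (A5) for $d$, then $d$ is monotone.
\end{prop}
\begin{proof}
Let $Y$ consist of three rays with a common origin. It is a building of rank one, so $X=Y\times H$ is a building. Let $A=\Lambda\times H$ be the apartment formed by the first two rays, and let $r:X\to A$ be a retraction which is $1$-Lipschitz for $d$. Let $y$ be the point at distance $a\ge0$ from the origin on the third ray, and write $r(y,0)=(\pm b,k)$ with $b\ge0$.

For $t\ge0$ the points $(\pm t,\pm h)$ of $A$ all have distance $N(t+a,h)$ from $(y,0)$. Hence $N(t\pm b,h\pm k)\le N(t+a,h)$ for all choices of signs. Using this twice we obtain
\[
N(t,h)\le N(t+b+a,h+k)\le N(t+2a,h).
\]
Since $a$ and $\alpha$ were arbitrary, $d$ is monotone.
\end{proof}

\section{Chambers at infinity}\label{sec:inf}

Let $(X,\App)$ be a space satisfying (A4), and (TI) for $d$. Any two chambers at infinity have the form $c=\partial f(C)$ and $e=\partial f(wC)$ for some chart $f$. By (A2) the element $\delta(c,e)=w\in\sW$ is well defined. The property we are after is
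\begin{equation}\tag{$*$}
\delta(e,e')=s\text{ simple}\quad\Longrightarrow\quad\delta(c,e')\in\delta(c,e)\langle s\rangle .
\end{equation}

\begin{lemma}\label{lem:coarse}
For any chambers at infinity $c,e,e'$ there is $k\in\Lambda$ such that for all $u,v\in C$
\[
\bigl|N(u-\delta(c,e)v)-N(u-\delta(c,e')v)\bigr|\le N(v-\delta(e,e')v)+k .
\]
In particular $(*)$ holds if $d$ is panel separating.
\end{lemma}
\begin{proof}
For each chamber $c$ choose a chart $f_c$ with $\partial f_c(C)=c$. By (A4) there are $u_0\in C$ and $a\in\MS$ with
\[
d(f_c(u+u_0),f_e(v+u_0))=N(u-\delta(c,e)v+a)\qquad(u,v\in C).
\]
By (TI), the difference $d(f_c(u),f_e(v))-N(u-\delta(c,e)v)$ is therefore bounded. Now apply (TI) to $f_c(u)$, $f_e(v)$ and $f_{e'}(v)$. If $\delta(e,e')=s$ and $v\in C_s$, the right hand side of the inequality equals $k$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:wd}
If $(*)$ holds, the chambers at infinity form a spherical building with Weyl distance $\delta$.
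\end{lemma}
\begin{proof}
Of the axioms for a Weyl distance \cite[Definition~5.1]{AB}, only the following needs proof: if $\delta(c,e)=w$, $\delta(e,e')=s$ and $\ell(ws)>\ell(w)$, then $\delta(c,e')\ne w$. Take a counterexample with $\ell(w)$ minimal. As $e\ne e'$ we have $w\neq1$, so $\ell(tw)<\ell(w)$ for a simple reflection $t$. Let $c'$ be the $t$-neighbor of $c$ in some $\partial A$ containing $c$ and $e$. Then $\delta(c',e)=tw$, and two applications of $(*)$ give
\[
\delta(c',e')\in\{tw,tws\}\cap\{w,tw\}.
\]
Since $\ell(tw)<\ell(ws)$ we have $tws\ne w$, so $\delta(c',e')=tw$. Also $\ell(tws)\ge\ell(w)>\ell(tw)$. This contradicts minimality.
\end{proof}

The next argument uses the sundial configuration, as in \cite[Sections~5 and~6]{BSS}.

\begin{prop}\label{prop:bc}
If $(*)$ holds, each of (A6) and (EC) implies (BC).
\end{prop}
\begin{proof}
Let $e\notin\partial A$ share a panel with a chamber of $\partial A$. The wall of this panel divides $\partial A$ into two halves. In the spherical building at infinity each half lies in a unique apartment with $e$, and these two apartments and $\partial A$ meet pairwise in halves. An apartment of a spherical building is determined by two opposite chambers. So by (A4) the two new ones are boundaries $\partial A_1$ and $\partial A_2$.

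A proper closed convex subset of $\MS$ that contains Weyl chambers in all directions of one half of $\partial\MS$ is a half-apartment. Thus $A,A_1,A_2$ meet pairwise in half-apartments. Under (A6) the half-apartments $A\cap A_1$ and $A\cap A_2$ intersect. They face in opposite directions, so they cover $A$. Under (EC), $A$ is covered by $A_1$ and the apartment obtained by exchange from $A$ and $A_1$, and both have $e$ in their boundary.
\end{proof}

\section{Simply laced root systems}\label{sec:ade}

We keep the assumptions of Section~\ref{sec:inf} and prove the following.

\begin{prop}\label{prop:ade}
If $\RS$ is simply laced and $d$ is coarsely standard, then $(*)$ holds.
\end{prop}

Let $V_\R$ be the real span of $\RS$, with scalar product $(\ ,\ )$ and fundamental chamber $C_\R$. For $a,t\in\Lambda$ with $t>0$ put $(a:t)=\inf\{q\in\Q: a\le qt\}$. On the elements bounded by integer multiples of $t$, the map $a\mapsto(a:t)$ is a non-decreasing homomorphism to $\R$.

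\begin{lemma}\label{lem:norm}
There is a $\sW$-invariant norm on $V_\R$ such that for all $c,e,e'$ and all $u,v\in C_\R$
\[
\bigl|\,\|u-\delta(c,e)v\|-\|u-\delta(c,e')v\|\,\bigr|\le\|v-\delta(e,e')v\|.
\]
\end{lemma}
\begin{proof}
Take an ultrafilter on $\Lambda_{>0}$ containing all sets $\{t\ge t_0\}$. For $x\in V$ let $M(x)$ be the limit of $(N(tx):t)$ along it. The function $M$ is subadditive, symmetric and $\sW$-invariant, and lies between two positive multiples of $\sum_{\alpha>0}|\alpha^\vee(x)|$. Hence $\|x\|=\lim_{m\to\infty}M(mx)/m$ extends by continuity to a norm on $V_\R$. Apply Lemma~\ref{lem:coarse} to $tmu$ and $tmv$ with $u,v\in V\cap C_\R$, and pass to the limits. The constant $k$ disappears because $(k:t)\to0$.
\end{proof}

Let $K\subseteq\Pi$. Taking $u=v$ with stabilizer $\sW_K$ in Lemma~\ref{lem:norm}, we see that $\delta(c,e)\in\sW_K$ is an equivalence relation. Its classes are the \emph{$K$-residues}, or \emph{panels} if $|K|=1$. The \emph{apartments} of a residue are its non-empty intersections with the sets $\partial A$. They are copies of $\sW_K$, and any two chambers of the residue lie in one of them. Hence the proof of Lemma~\ref{lem:wd} applies inside each residue.

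\begin{lemma}\label{lem:grad}
For $K\ne\emptyset$ there is $0\ne\lambda\in\operatorname{span}_\R K$, with $(\lambda,\alpha)\ge0$ for all $\alpha\in K$, such that
\[
\delta(e',c)\lambda\in\langle s\rangle\,\delta(e,c)\lambda
\]
whenever $c,e,e'$ lie in a $K$-residue and $\delta(e,e')=s$ is simple. If $|K|\le2$ we can arrange that $(\lambda,\alpha)>0$ for all $\alpha\in K$.
\end{lemma}
\begin{proof}
Let the norm be differentiable at $x$ with gradient $\xi$, where $(x,\alpha)>0$ for all $\alpha\in K$. Convexity and $\|s_\alpha x\|=\|x\|$ give $(\xi,\alpha)\ge0$ for $\alpha\in K$. Choose $y\in C_\R$ fixed by $\sW_K$ with $u=x+y\in C_\R$. Put $w=\delta(c,e)$ and $w'=\delta(c,e')$. For $v_0\in C_\R$ fixed by $s$ and $\varepsilon>0$, Lemma~\ref{lem:norm} with $v=y+\varepsilon v_0$ gives
\[
\|x-\varepsilon wv_0\|=\|x-\varepsilon w'v_0\|.
\]
Differentiating at $\varepsilon=0$ we find $w^{-1}\xi-w'^{-1}\xi\in\R\alpha_s$. The same then holds for the projection $\lambda$ to $\operatorname{span}_\R K$ of any sum of such gradients. Since $w^{-1}\lambda$ and $w'^{-1}\lambda$ have the same length, they are equal or interchanged by $s$.

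A norm is differentiable almost everywhere. If $x$ is a generic point near a root $\alpha\in K$, its gradient satisfies $(\xi,\alpha)\ge\|x\|-\|x-\alpha\|>0$. Moving $x$ by $\sW_K$, we obtain a gradient as above that is not orthogonal to $K$. This gives $\lambda\neq0$. If $K$ has type $A_1\times A_1$, add the gradients obtained from its two roots. If $K$ has type $A_2$ with longest element $w_K$, add the gradients at $x$ and $-w_Kx$, noting that $-w_K$ interchanges the two roots of $K$.
\end{proof}

We prove $(*)$ inside all $K$-residues by induction on $|K|$. For $|K|\le2$ it is Lemma~\ref{lem:grad}, since $\lambda$ has trivial stabilizer. So let $\Delta$ be a $K$-residue with $|K|\ge3$, and assume that all residues of smaller rank are spherical buildings with Weyl distance $\delta$. We work in $\operatorname{span}_\R K$.

Fix $c\in\Delta$ and put $\pi(e)=\delta(e,c)\lambda$. Let $\sW_J$, with $J\subsetneq K$, be the stabilizer of $\lambda$. The values of $\pi$ on an $s$-panel lie in one $\langle s\rangle$-orbit, and an apartment through $c$ shows that the whole orbit is attained. Call a chamber $e$ of the panel \emph{low} if $(\pi(e),\alpha_s)>0$. A \emph{crease} is a pair of distinct low chambers in one panel.

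\begin{lemma}\label{lem:crease}
There are no creases.
\end{lemma}
\begin{proof}
\emph{Step 1: cells.} This step follows Scharlau's analysis of weak buildings \cite{Sch}. A panel is \emph{thick} if it has at least three chambers and \emph{thin} otherwise. A \emph{cell} is a class of chambers connected through thin panels. An apartment contains every cell that it meets.

Let $\Sigma$ be an apartment. Two panels on a wall of $\Sigma$ are linked by a sequence of panels in which consecutive ones are opposite in a residue of rank two. Opposite panels have equal size, so each wall is entirely thick or entirely thin. A building of type $A_2$ that is not thick is a triangle or a near-pencil, and then an apartment has at most one thick wall. Hence the reflection in a thick wall of $\Sigma$ permutes the thick walls. So these are the walls of a reflection group $W'$, and the cells in $\Sigma$ are the chambers of $W'$.

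Identify the chambers of $\Sigma$ with the cones $wC_\R$, $w\in\sW_K$, and attach to $e=wC_\R$ the vector $w\pi(e)$. It does not change across a thin panel, so it has a constant value $\nu$ on each cell $D$. The \emph{height} of $D$ is the number of walls of $W'$ that have $\nu$ strictly on the side opposite to $D$. It does not depend on $\Sigma$, because $W'$ is generated by the reflections in the facets of $D$.

\emph{Step 2: a crease of least height.} Suppose that $e,e'$ is a crease in an $s$-panel, chosen so that the cell $D$ of $e$ has least possible height. Take $\Sigma$ through $e$ and $e'$. Their panel is thick, so it lies in a facet of $D$, with inward root $\beta$ say. Then $(\nu,\beta)>0$, and the cell $s_\beta D$ of $e'$ carries the vector $s_\beta\nu$. Thus $\pi(s_\beta f)=\pi(f)$ for all chambers $f$ of $D$. In particular every panel in this facet contains a crease.

If the height is zero, some chamber $f$ of $D$ contains $\nu$. Then $\pi(f)=\pi(s_\beta f)=\lambda$, so both chambers lie in the $J$-residue of $c$. Hence $\delta(f,s_\beta f)\in\sW_J$, which means $s_\beta\nu=\nu$. This is a contradiction.

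So $D$ has a facet with inward root $\gamma$ such that $(\nu,\gamma)<0$. The two facets meet in codimension two. Let $Q$ be the residue of a codimension two face of $\Sigma$ in their intersection. It has type $A_1\times A_1$ or is thick of type $A_2$, and $D$ contains exactly one chamber of $Q$. We may assume that this chamber is $e$. Then $Q$ has type $\{s,t\}$ with $(\pi(e),\alpha_s)>0>(\pi(e),\alpha_t)$.

Let $\nu_0$ be the element of $\langle s,t\rangle\pi(e)$ that is non-negative on $\alpha_s$ and $\alpha_t$. Call $z\in Q$ \emph{dominant} if $\pi(z)=\nu_0$. We claim that the cell of such a $z$ has smaller height than $D$. Take an apartment through $e=C_\R$ and $z=gC_\R$, where $g\in\langle s,t\rangle\subseteq W'$. The cell of $z$ is $gD$, with vector $g\nu_0$. So its height counts the positive roots of $W'$ that are negative on $\nu_0$. The group $\langle s,t\rangle$ permutes the positive roots of $W'$ outside the span of $\alpha_s,\alpha_t$. Inside that span none is negative on $\nu_0$, whereas $\alpha_t$ is negative on $\pi(e)$. This proves the claim. It remains to find a crease of dominant chambers in $Q$.

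\emph{Step 3: rank two.} Suppose that $st=ts$. The $t$-panel of $e$ contains a chamber $z$ with $\pi(z)=t\pi(e)=\nu_0$. Let $z'$ be $s$-adjacent to $z$ and $t$-adjacent to $e'$. Then $\pi(z')\in\langle s\rangle\nu_0\cap\langle t\rangle\nu_0=\{\nu_0\}$, so $z,z'$ is a crease.

Now let $Q$ be thick of type $A_2$. Starting from $e$ and from $e'$, pass to a low chamber of the $t$-panel and then, if it is not dominant, to a low chamber of its $s$-panel. We reach dominant chambers $z,z'$, joined by a gallery of type $tst$ or $ststs$. They are distinct, since $Q$ has girth six.

If $\nu_0$ has non-trivial stabilizer in $\langle s,t\rangle$, then $s\nu_0=\nu_0$ and the type is $tst$. In this case the two middle chambers of the gallery of type $sts$ from $z$ to $z'$ are dominant and form a crease.

Finally let the stabilizer be trivial, and suppose there is no dominant crease. Then every $s$-neighbor of a dominant chamber has value $s\nu_0$, and every $t$-neighbor has value $t\nu_0$. So $z$ and $z'$ are not at distance one or two, and must be opposite. By thickness $z$ has an $s$-neighbor opposite $z'$, so there is a gallery of type $stst$ from $z$ to $z'$. The value of its middle chamber lies in $\langle t\rangle s\nu_0\cap\langle s\rangle t\nu_0=\emptyset$, a contradiction.
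\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ade}]
We finish the induction using galleries, in the manner of \cite{Tits81}. We claim that if a gallery in $\Delta$ from $c$ to $e$ has as its type a reduced word for $w$, then $\delta(c,e)=w$.

Write $w=w_1w_2$ with $w_1\in\sW_J$ and $w_2$ shortest in $\sW_Jw$. The residues of rank two are buildings, so we may apply braid moves to the gallery. Thus we may assume that it passes through a chamber $g$, with the two parts having reduced types for $w_1$ and $w_2$. By induction $\delta(c,g)=w_1$, so $\pi(g)=\lambda$.

If $w'$ and $w's$ are consecutive prefixes of the word for $w_2$, then $(w'^{-1}\lambda,\alpha_s)>0$. So a chamber with value $w'^{-1}\lambda$ is low in its $s$-panel, and by Lemma~\ref{lem:crease} its $s$-neighbors have value $(w's)^{-1}\lambda$. Inductively, each chamber of the second part is the unique low chamber of the panel that it shares with the next one. An apartment through $c$ contains the low chamber of each such panel that it meets. Going backwards from $e$, we see that an apartment through $c$ and $e$ contains the whole second part. In it $\delta(c,e)=\delta(c,g)\delta(g,e)=w$, as claimed.

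Now let $\delta(c,e)=w$ and $\delta(e,e')=s$. If $\ell(ws)>\ell(w)$, the claim gives $\delta(c,e')=ws$. Otherwise let $e''$ be the $s$-neighbor of $e$ in an apartment through $c$ and $e$, so that $\delta(c,e'')=ws$. Either $e'=e''$, or the claim gives $\delta(c,e')=w$. Since $c$ was arbitrary, $(*)$ holds in $\Delta$.
\end{proof}

\section{Comparison with Weyl compatibility}\label{sec:weyl}

By \cite[Definition~3.1]{BSS}, a metric is Weyl compatible if it has two properties.
\begin{itemize}
\item[(W1)] Two faces $P_1,P_2$ of the same type are translates whenever the following holds for some Weyl chamber $S$ and some $k\in\Lambda$. For each subface $P_1'\subseteq P_1$ there is a subface $P_2'\subseteq P_2$ such that every $y\in P_2'$ admits $x\in P_1'$ with $|d(u,x)-d(u,y)|\le k$ for all $u\in S$.
\item[(W2)] A wall separating $x$ from $y$ contains a point $q$ with $d(x,y)=d(x,q)+d(q,y)$.
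\end{itemize}

\begin{lemma}\label{lem:weyl}
(W1) implies that $d$ is panel separating, and (W2) implies that $d$ is monotone.
\end{lemma}
\begin{proof}
Suppose $N(u-wv)-N(u-w'v)$ is bounded on $C\times C_s$. Apply (W1) to $S=C$, $P_1=wC_s$ and $P_2=w'C_s$, matching subfaces and points by $w'w^{-1}$. We get $wC_s=w'C_s$, so $w'\in w\langle s\rangle$.

Let $\alpha^\vee(x)\ge0$ and $t>0$. The wall $\{\alpha^\vee=\alpha^\vee(x)+t\}$ separates $0$ from $x+t\alpha$, and its reflection maps $x+t\alpha$ to $x$. For $q$ as in (W2) we get $N(x+t\alpha)=d(0,q)+d(q,x)\ge N(x)$.
\end{proof}

The following examples delimit Theorem~\ref{thm:main}.

\emph{New metrics.} Over $\R$, the square root of the Euclidean metric is monotone and panel separating but violates (W2). In type $A_3$, over any $\Lambda$, the metric given by $N(x)=\max x_i-\min x_i$ is monotone and coarsely standard. It satisfies $N(u-w_0v)=N(u-s_2w_0v)$ for $u,v\in C$, where $w_0$ is the longest element and $s_2$ interchanges $x_2$ and $x_3$. So it is not panel separating and violates (W1). For both metrics the eleven systems are equivalent.

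\emph{Geodesic metrics do not suffice.} Take rank one and $\Lambda=\R\times\R$, ordered lexicographically. Put $N(a,b)=|(a,-b)|$. This metric is geodesic, being isometric to the usual one. It satisfies (W1), since it differs from the usual one by a bounded amount. But $(2,-1)<(2,0)$ and $N(2,-1)>N(2,0)$. So it is not monotone, (W2) fails, and the eleven systems are not equivalent. This answers the questions on geodesic metrics in \cite[Sections~3 and~10]{BSS} in the negative.

\emph{Monotonicity does not suffice for (c).} Let $\Lambda=\R$ and $n\ge2$. In the appendix of \cite{BSS}, Struyve constructs a space satisfying (A4) and (A6) that is not a building. The metric with values $0$ and $1$ is monotone, and every space satisfies (A5) for it: map $X\setminus A$ to a point of $A$ other than $x$.

\section{Appendix: The role of the real numbers}\label{sec:app}

We first treat $\Lambda=\R$ and then construct rank one counterexamples for all other $\Lambda$.

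\begin{prop}\label{prop:R}
If $\Lambda=\R$, then (aLA) implies (FC), and (A5) for $d_0$ implies (A6).
\end{prop}
\begin{proof}
By (aLA), each point of an apartment has a neighborhood in it that is covered by $|\sW|$ apartments containing $z$. Segments are compact, so (FC) follows.

The second claim is the classical argument, compare \cite{Par}. Suppose that $A,A_1,A_2$ violate (A6). In each of them the two half-apartments are disjoint, so their walls are parallel. Let $H_i$ bound $A\cap A_i$ and let $H_3$ bound $A_1\cap A_2$. Choose translations $\tau_1:H_1\to H_3$ in $A_1$ and $\tau_2:H_3\to H_2$ in $A_2$. By (TI) the affine map $\tau=\tau_2\tau_1$ has bounded displacement, so it is the restriction of a translation of $A$.

Define $\varphi:A\to A_1\cup A_2$ to be the identity outside the open strip between $H_1$ and $H_2$. For $y\in H_1$, let it map the straight line from $y$ to $\tau y$ onto the broken line $y,\tau_1y,\tau y$, affinely on each half. Let $x$ lie in the open strip and let $r$ be as in (A5). Then $r\varphi:A\to A$ is continuous with bounded displacement, hence surjective by Brouwer's theorem. But it misses $x$, since $x\notin A_1\cup A_2$.
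\end{proof}

\subsection{Systems of segments}
Our graphs are built from edges $[0,l]\subset\Lambda$. Later edges may be attached at interior points of earlier ones. A \emph{path} is a finite concatenation of closed subintervals of edges, and it is \emph{reduced} if it never turns back. Finitely many paths lie in a finite graph after subdivision, so ordinary graph theory applies to them.

A \emph{system of segments} on a graph $Y$ selects an injective path $[x,y]$ between any two points, such that subpaths of segments are segments. The intersection of two segments is then convex and a finite union of closed intervals. So it is a segment or empty.

Let $\hat Y$ be obtained by attaching two rays, called \emph{hairs}, at every point of $Y$. An apartment consists of two different hairs and the segment between their base points, parametrized by length. Two distinct apartments meet in a segment, in a hair extended by a segment, or not at all. Every point lies on a hair, and every ray ends in one. Thus $\hat Y$ satisfies (A1)--(A4).

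If $Y$ contains a triangle whose sides are segments, then $\hat Y$ violates (A6). Indeed, choose one hair at each vertex. The three resulting apartments meet pairwise in a hair and have no common point.

\begin{prop}\label{prop:LA}
If $\Lambda\not\cong\R$, some rank one space satisfies (A4) and (LA) but not (A6).
\end{prop}
\begin{proof}
The densely ordered group $\Lambda$ is not Dedekind complete. So some interval $[0,l]$ splits into a non-empty lower part without maximum and a non-empty upper part without minimum. Let $Y$ be a triangle with sides $[0,l]$. Cutting each side at this gap partitions $Y$ into three open arcs $U_1,U_2,U_3$, each containing one vertex.

Any two points lie in an arc $U_i\cup U_j$. Let their segment be the path between them in this arc. This is a well defined system of segments, and it includes the three sides. Every germ of $\hat Y$ lies in a hair or in one $U_i$. Hence any two germs lie in an apartment whose segment is contained in some $U_i\cup U_j$.
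\end{proof}

\subsection{A free completion}
The next construction is in the spirit of the free completion of generalized polygons, of \cite{BK}, and of Struyve's appendix to \cite{BSS}. Fix $l>0$ in $\Lambda$ and write $\st(a)=(a:l)$ as in Section~\ref{sec:ade}. Call $a$ \emph{infinitesimal} if $\st(a)=0$. If $\Lambda$ is not archimedean, choose $l$ so that a positive infinitesimal exists. A path is \emph{short} if its length $a$ satisfies $\st(a)\le1$.

\begin{lemma}\label{lem:graph}
Let $\Lambda\neq0$ be any ordered abelian group. There is a graph $Y$, containing a triangle with sides of length $l$, in which any two points are joined by a unique short reduced path $[x,y]$. These paths form a system of segments. Their lengths define a metric $d$, and $d(x,z)+d(z,y)=d(x,y)$ holds only for $z\in[x,y]$.
\end{lemma}
\begin{proof}
Let $Y_0$ be the triangle. Call two points of $Y_k$ \emph{close} if a path of infinitesimal length joins them, and choose one representative of each class of close points. Form $Y_{k+1}$ by adding an edge of length $l$ between any two representatives that are not joined by a short path in $Y_k$. Put $Y=\bigcup Y_k$. Any two points of $Y_k$ are joined by a short path in $Y_{k+1}$, and hence by a short reduced one.

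We show by induction that the length $a$ of any cycle satisfies $\st(a)>2$. A cycle in $Y_{k+1}$ traverses every new edge that it enters. If it uses one new edge, the rest of it is not short. If it uses two, they join different pairs of classes, so one of the two connecting paths is not infinitesimal. If it uses more, then $a\ge3l$. The union of two distinct reduced paths with the same ends contains a cycle, so they cannot both be short. It follows that the short reduced paths form a system of segments.

If the concatenation of $[x,z]$ and $[z,y]$ is not short, it is longer than $[x,y]$. If it is short, cancelling the backtracking at $z$ leaves $[x,y]$. In that case there is $m\in[x,y]$ with
\begin{equation}\label{eq:tripod}
d(x,z)=d(x,m)+d(m,z),\qquad d(y,z)=d(y,m)+d(m,z).
\end{equation}
This proves the remaining claims.
\end{proof}

\subsection{Retractions and conclusion}

\begin{prop}\label{prop:A5}
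Let $\Lambda\not\cong\R$ and let $Y$ be as in Lemma~\ref{lem:graph}. Then $\hat Y$ satisfies (A1)--(A5) but not (A6).
\end{prop}
\begin{proof}
Only (A5) remains to be shown. Identify the apartment $A$ with $\Lambda$ so that $x=0$, and let $a\le b$ be the base points of its hairs. Suppose first that $x$ lies on one of these hairs, say $0\le a$. Put $r(y)=-d(x,y)$ on the part of this hair beyond $x$, and $r(y)=d(x,y)$ elsewhere. This retraction is as required.

Now let $a<0<b$. On $Y$ consider the $1$-Lipschitz functions
\[
f(y)=b-d(b,y),\qquad g(y)=a+d(a,y).
\]
By Lemma~\ref{lem:graph} we have $f\le g$, with equality exactly on $[a,b]$, where both equal the coordinate. So $x$ is their only common zero. Below we construct a $1$-Lipschitz function $u:Y\to\Lambda$ such that for all $y\ne x$ with $f(y)\le0\le g(y)$,
\begin{equation}\label{eq:u}
u(y)\ne0,\qquad u(y)>0\text{ if }f(y)=0,\qquad u(y)<0\text{ if }g(y)=0.
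\end{equation}
Then $r=\max(f,\min(u,g))$ is $1$-Lipschitz and fixes $[a,b]$. Let $y\neq x$. As $f\le r\le g$, we can have $r(y)=0$ only if $f(y)\le0\le g(y)$. In that case \eqref{eq:u} shows that $r(y)$ has the sign of $u(y)$. So $r$ vanishes only at $x$. Extend $r$ by the identity on the two hairs of $A$. On any other hair, based at $y$, send the point at height $t$ to $r(y)+t$ if $r(y)\ge0$, and to $r(y)-t$ otherwise. This gives (A5).

\emph{The archimedean case.} Here $\Lambda$ is a proper dense $\Q$-subspace of $\R$. Choose a positive real $\gamma\notin\Lambda$, and consider the open subsets
\begin{align*}
U_+&=\textstyle\bigcup_{k\in\Z}\{(p,q): p<2^k\gamma<q\},\\
U_-&=\textstyle\bigcup_{k\in\Z}\{(p,q): p>2^k\gamma,\ q<2^{k+1}\gamma\}
\end{align*}
of $\R^2$. They are disjoint. Since $2^k\gamma\notin\Lambda$, they cover all non-zero $(p,q)\in\Lambda^2$ with $p,q\ge0$. Among these, the points with $p=0$ lie in $U_+$ and those with $q=0$ lie in $U_-$.

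Write $U_+$ as a countable union of open balls for the maximum norm, with centers $c_i\in\Lambda^2$ and radii $\rho_i\le l$ in $\Lambda$. Put
\[
h_+(z)=\max_{i\ge1}\,2^{-i}\max(0,\rho_i-\|z-c_i\|_\infty).
\]
The maximum is attained, as the terms are non-negative and tend to zero. So $h_+$ maps $\Lambda^2$ to $\Lambda$. It is $\frac12$-Lipschitz and positive exactly on $U_+$. Define $h_-$ from $U_-$ in the same way. Then $u=h_+(-f,g)-h_-(-f,g)$ is $1$-Lipschitz and satisfies \eqref{eq:u}.

\emph{The non-archimedean case.} Fix an infinitesimal $\varepsilon>0$. If $y$ is close to $x$, put $u(y)=-d(x,y)$ when $[x,y]$ leaves $x$ in the direction of $a$, and $u(y)=d(x,y)$ otherwise. If $y$ is not close to $x$, put $u(y)=\varepsilon$ when $\st g(y)>0$, and $u(y)=-\varepsilon$ otherwise. Clearly $u$ vanishes only at $x$.

All values are infinitesimal, so the Lipschitz condition concerns only close points $y,y'$. If they are not close to $x$, then $u(y)=u(y')$. If they are close to $x$ and the signs agree, the triangle inequality applies. If the signs differ, the path through $x$ is short and reduced, so $d(y,y')=|u(y)|+|u(y')|$.

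It remains to check the signs in \eqref{eq:u}. Let $y\ne x$ be close to $x$. Unless $[x,y]$ leaves in the direction of $b$, we have $f(y)=-d(x,y)<0$. So $f(y)=0$ forces $u(y)>0$, and likewise $g(y)=0$ forces $u(y)<0$. Now let $y$ not be close to $x$. If $g(y)=0$, then $u(y)<0$ by definition. Suppose $f(y)=0$ and $u(y)<0$. Then $g(y)$ is infinitesimal, and $d(a,y)+d(y,b)=d(a,b)+g(y)$. So \eqref{eq:tripod} gives a point $m\in[a,b]$ with coordinate $g(y)/2$ and $d(m,y)=g(y)/2$. Hence $y$ is close to $x$, a contradiction.
\end{proof}

\begin{remark}
Proposition~\ref{prop:A5} includes $\Lambda=\Q$, for which the introduction of \cite{App21} states that no rank one example exists. That statement is inferred from \cite[Theorem~1]{App21}, which assumes that two segments meeting only in a common endpoint form a segment. The space $\hat Y$ lacks this property, so the theorem does not apply to it.
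\end{remark}

\end{document}
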